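\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmu}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\soc}{\mathfrak{s}}
\newcommand{\xto}{\xrightarrow}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\smd}{\operatorname{\underline{mod}}}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
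\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\HC}{HC}

\begin{document}

\title{Ambient triangulated categories of $(n+2)$-angulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that for every $n\geq2$ there is an $(n+2)$-angulated category
  which is not an $n$-cluster-tilting subcategory of any triangulated
  category. The examples are categories of projective modules over finite
  dimensional symmetric algebras. They exist over every field if $n$ is
  even, and over every field whose characteristic divides $n$ in general.
  The obstruction is a congruence for the traces of nilpotent endomorphisms.
  We also construct, for every $n\geq2$, an $(n+2)$-angulated category with
  at least $2^{\lfloor n/2\rfloor}$ inequivalent ambient triangulated
  categories. This settles two questions of Kvamme for all $n$; they had
  been answered by He and He for $n=2$ and $n=3$, respectively.
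\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The axioms of higher homological algebra are modelled on $n$-cluster-tilting
subcategories, and one would like to know whether they characterize them. In
this article we prove that, in the angulated setting, they do so only for
$n=1$.

Gei\ss, Keller and Oppermann showed that an $n$-cluster-tilting subcategory
of a triangulated category is $(n+2)$-angulated as soon as it is stable under
$[n]$, see \cite[Thm.~1]{GKO}. Jasso introduced $n$-abelian and $n$-exact
categories and proved the corresponding statements for abelian and exact
ambient categories. He obtained a converse for projectively generated
$n$-abelian categories under a duality hypothesis, and he defined algebraic
$(n+2)$-angulated categories \cite{Jas}.

Jasso's converse was extended to all small $n$-abelian categories by Kvamme
\cite{Kva1} and by Ebrahimi and Nasr-Isfahani \cite{ENI}. Kvamme then proved
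it for weakly idempotent complete $n$-exact categories and for weakly
idempotent complete algebraic $(n+2)$-angulated categories
\cite[Thms.~A and B]{Kva2}. He asked three questions
\cite[Questions 1--3]{Kva2}. Can weak idempotent completeness be omitted in
the $n$-exact case? Can algebraicity be omitted in the angulated case? Is the
ambient triangulated category unique?

He and He \cite{HH} recently gave realization criteria and answered the first
question negatively for all $n\geq2$. They answered the second one by a
counterexample with $n=2$, and the third one by a counterexample with $n=3$.
We settle these two questions for every $n$. By a \emph{realization} of an
$(n+2)$-angulated category we mean an equivalence with one given by the
construction of \cite{GKO}. The ambient triangulated category is arbitrary;
it need not be algebraic, nor linear over a field.

\begin{thmu}[see Theorems \ref{thm:even} and \ref{thm:all} for details]
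  Let $n\geq2$ and let $k$ be a field. Suppose that $n$ is even, or that the
  characteristic of $k$ divides $n$. Then there are a finite dimensional
  symmetric $k$-algebra $\Lambda$ and an $(n+2)$-angulated structure on
  $\proj\Lambda$ which has no realization. In particular, such a category
  exists for every $n\geq2$.
\end{thmu}

The proof rests on a property of cluster-tilting subcategories which does not
follow from the axioms. Let $\Tr\F$ be the group generated by the
endomorphisms in $\F$ modulo commutators, and let $\tr f$ be the class of $f$.

\begin{thmu}[see Theorem \ref{thm:trace} for details]
  Let $\F$ be an $n$-cluster-tilting subcategory of a triangulated category
  with $\F[n]=\F$. Then every nilpotent endomorphism $f$ in $\F$ satisfies
  \[
    \tr(f[n])\equiv(-1)^n\tr f\pmod{n\Tr\F}.
  \]
\end{thmu}

To produce categories which violate this congruence we show that an
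$(n+2)$-angulation survives certain changes of the ring and of the suspension
along the socle, see Theorem \ref{thm:modification}. The same result, applied
to triangulated categories, gives non-uniqueness.

\begin{thmu}[see Theorem \ref{thm:unique} for details]
  Let $n\geq2$ and let $R$ be $\ZZ/4$ or $\FF_2[x]/(x^2)$. The
  $(n+2)$-angulated category $\proj R$ has realizations in at least
  $2^{\lfloor n/2\rfloor}$ triangulated categories which are pairwise
  inequivalent, even as additive categories.
\end{thmu}

The smallest example is easily described. Let $n$ be even and
$R=k[x]/(x^3)$. The category $\proj R$ is $(n+2)$-angulated with the identity
as suspension. Up to scalars, its non-trivial indecomposable angles are the
sequences in which $x$ and $x^2$ alternate. The same sequences define an
$(n+2)$-angulation for the suspension $x\mapsto x+x^2$, and this second
structure has no realization. For odd $n$ we replace $R$ by an orbit algebra
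of a higher Auslander--Reiten category of type $A$.

Some of the ideas have precedents. The counterexample of \cite{HH} for $n=2$
also arises from a change of the suspension, and for $n=3$ and $R=\ZZ/4$ the
last theorem is theirs. Twisting the suspension by an automorphism which is
the identity modulo the socle appears, for $n=1$, in work of D\'iaz Cabrera
and Muro \cite{DCM}; see also \cite{HL}. The passage from $\FF_2[x]/(x^2)$ to
$\ZZ/4$ goes back to Muro, Schwede and Strickland \cite{MSS}, and to
\cite{BJT} for general $n$.

Two refinements remain open. We do not know whether there are
non-realizable $k$-linear examples when $n$ is odd and invertible in $k$. We
also prove nothing about uniqueness among algebraic ambient categories.

The article is arranged as follows. Section \ref{sec:prelim} fixes notation.
The congruence is proved in Section \ref{sec:traces}, together with a
refinement for $k[x]/(x^3)$ which holds in characteristic different from two.
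Section \ref{sec:socle} treats modifications along the socle, and Section
\ref{sec:examples} contains the examples.

\section{Preliminary concepts}\label{sec:prelim}

In this section we collect the definitions and the elementary facts used in
the sequel.

\subsection{Conventions and notation}

Categories are additive and essentially small, and subcategories are full.
The composite of $f\colon A\to B$ and $g\colon B\to C$ is written $gf$. We
write $\md\F$ for the category of finitely presented functors
$\F^{\mathrm{op}}\to\operatorname{Ab}$, and identify $P\in\F$ with the functor
it represents. The stable category is $\smd\F$, with syzygy functor $\Omega$.

Let $\Lambda$ be a basic Artin algebra with radical $J$ and a complete set of
primitive orthogonal idempotents $e_1,\dots,e_m$. We model $\proj\Lambda$ by
the category whose objects are finite sequences of the $e_i$ and whose
morphisms are matrices. A morphism is \emph{radical} if its entries lie in
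$J$. Every morphism is isomorphic to some $1_E\oplus\rho$ with $\rho$ radical.
An automorphism of $\Lambda$ which permutes the $e_i$ acts entrywise on
$\proj\Lambda$. Every linear autoequivalence is isomorphic to one of this
form, and all suspension functors on $\proj\Lambda$ will be taken in this
form.

\subsection{$(n+2)$-angulations and their realizations}

Let $\Sigma$ be an automorphism of $\F$. A \emph{$\Sigma$-sequence} is a
diagram
\[
  X^0\xto{\alpha^0}X^1\xto{\alpha^1}\cdots\xto{\alpha^n}X^{n+1}
  \xto{\alpha^{n+1}}\Sigma X^0 .
\]
We put $\alpha^{n+2}=\Sigma\alpha^0$, and call the sequence a \emph{complex}
if $\alpha^{i+1}\alpha^i=0$ for $0\leq i\leq n+1$. An
\emph{$(n+2)$-angulation} \cite{GKO} is a class $\Theta$ of
$\Sigma$-sequences, called angles, with the following properties.
\begin{itemize}
\item[(F1)] It is closed under isomorphisms, direct sums and summands. It
  contains the trivial sequences $A\xto{1}A\to0\to\cdots\to\Sigma A$, and
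  every morphism is the first morphism of an angle.
\item[(F2)] A sequence $(\alpha^0,\dots,\alpha^{n+1})$ is an angle if and only
  if $(\alpha^1,\dots,\alpha^{n+1},(-1)^n\Sigma\alpha^0)$ is an angle.
\item[(F3)] A commutative square $(\phi^0,\phi^1)$ between the first morphisms
  of two angles $(X,\alpha)$ and $(Y,\beta)$ extends to a morphism
  $\phi\colon X\to Y$.
\item[(F4)] One can choose $\phi$ so that its cone is an angle. The cone has
  terms $X^{i+1}\oplus Y^i$ and morphisms
  $\left[\begin{smallmatrix}-\alpha^{i+1}&0\\
  \phi^{i+1}&\beta^i\end{smallmatrix}\right]$, where
  $\phi^{n+2}=\Sigma\phi^0$.
\end{itemize}
For $n=1$ these axioms define triangulated categories. Angles become exact
under $\F(A,-)$ and $\F(-,A)$, and $\md\F$ is a Frobenius abelian category
\cite[Prop.~2.5]{GKO}.

We call a sequence \emph{contractible} if it is a direct sum of rotations of
trivial sequences, and a sequence in $\proj\Lambda$ \emph{radical} if all its
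morphisms are radical. We shall use Gaussian elimination. If a morphism of a
complex has the form
$\left[\begin{smallmatrix}p&q\\r&1_E\end{smallmatrix}\right]$, then a
contractible summand $E\to E$ splits off. In the complement this morphism is
replaced by $p-qr$, and the two neighbouring morphisms lose their components
at $E$. Hence a complex in $\proj\Lambda$ is the direct sum of a radical and a
contractible complex. The radical summand is unique up to isomorphism, by the
Krull--Schmidt theorem.

A functorially finite subcategory $\F$ of a triangulated category $\T$ is
\emph{$n\ZZ$-cluster-tilting} if $\F[n]=\F$ and
\[
  \F=\{Y\mid\T(\F,Y[i])=0\text{ for }0<i<n\}
    =\{Y\mid\T(Y,\F[i])=0\text{ for }0<i<n\}.
\]
It is then $(n+2)$-angulated with suspension $[n]$, by \cite[Thm.~1]{GKO}.

\begin{definition}
  A \emph{realization} of an $(n+2)$-angulated category in $\T$ is an
  equivalence of $(n+2)$-angulated categories onto an $n\ZZ$-cluster-tilting
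  subcategory of $\T$.
\end{definition}

\subsection{Traces and cycles}

We need cyclic homology in degrees $0$ and $1$, cf.\ \cite{Lod}. For a
category $\C$, let $C_1(\C)$ be the quotient of
$\bigoplus_{A,B}\C(A,B)\otimes_\ZZ\C(B,A)$ by the relations
\begin{equation}\label{eq:relations}
  u\otimes v=-v\otimes u,\qquad
  u'u\otimes v=u'\otimes uv+u\otimes vu'.
\end{equation}
Define $\partial\colon C_1(\C)\to\bigoplus_A\End(A)$ by
$\partial(u\otimes v)=uv-vu$. Its kernel is $\HC_1(\C)$, and its cokernel is
$\Tr\C$. The class of $f$ in $\Tr\C$ is $\tr f$.

Let $\phi\colon F\to G$ be an isomorphism of additive functors on $\C$. The
relations \eqref{eq:relations} give $Gc-Fc=h(\partial c)$ for $c\in C_1(\C)$,
where $h(e)=\phi_A\otimes(Fe)\phi_A^{-1}$ for $e\in\End(A)$. So $Fc=Gc$
whenever $F$ annihilates every component of $\partial c$. In particular,
isomorphic functors agree on $\HC_1$. They also agree on $\Tr$.

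\section{Traces in cluster-tilting subcategories}\label{sec:traces}

In this section $n\geq2$, and $\F$ is an $n\ZZ$-cluster-tilting subcategory of
a triangulated category $\T$. We write $\Sigma$ for the restriction of $[n]$
to $\F$. Our goal is the following result.

\begin{theorem}\label{thm:trace}
  Let $P\in\F$ and let $f\in\End(P)$ be nilpotent. Then
  \[
    (-1)^n\tr(\Sigma f)-\tr f\in n\Tr\F .
  \]
\end{theorem}

We shall attach to $f$ a cycle $\eta$ in a quotient of $\T$, show that the
alternating sum of its first $n$ shifts vanishes, and evaluate a trace on this
relation.

For $Y\in\T$ put $H_jY=\T((-)[j],Y)|_\F$. This lies in $\md\F$, since $\F$ is
functorially finite. The functors $H_j$ are homological,
$H_j(Y[1])=H_{j-1}Y$, and the vanishing of $H_jY$ depends only on $j$ modulo
$n$. An object $Y$ lies in $\F[a]$ if and only if $H_jY=0$ for all
$j\not\equiv a$. Let $I$ be the ideal of $\T$ generated by the objects of the
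subcategories $\F[j]$.

\subsection{A trace on the ideal $I$}

An element of $I(Y,Y)$ can be written as $g=\sum_{j=0}^{n-1}\beta_j\alpha_j$,
with $\alpha_j\colon Y\to P_j[j]$, $\beta_j\colon P_j[j]\to Y$ and
$P_j\in\F$. We set
\[
  \tau(g)=\sum_{j=0}^{n-1}(-1)^j\tr\bigl((\alpha_j\beta_j)[-j]\bigr)\in\Tr\F.
\]
The proof below is a variant of the construction of weight complexes
\cite{Bon}.

\begin{lemma}\label{lem:tau}
  The map $\tau$ is well defined and additive. We have $\tau(gh)=\tau(hg)$
  for all $g\in I(Y,Y')$ and $h\in\T(Y',Y)$.
\end{lemma}

\begin{proof}
  It suffices to show that the defining sum vanishes if $g=0$; the rest is
  then clear. Suppose that $H_jY=0$ and $P_j=0$ for $0\leq j<m$. We use
  descending induction on $m$. If $m=n-1$, then $Y\in\F[n-1]$ and the claim is
  the defining relation of $\Tr\F$.

  Let $m<n-1$, and choose a triangle
  $Q[m]\xto{i}Y\xto{p}Y'\xto{w}Q[m+1]$ in which $i$ is a right
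  $\F[m]$-approximation. Then $H_jY'=0$ for $0\leq j\leq m$. Write
  $\beta_m=i\gamma$ and $\psi=\gamma\alpha_m$. The $m$-th term of the sum is
  $(-1)^m\tr((\psi i)[-m])$. For $j>m$ we have $\alpha_ji=0$, so
  $\alpha_j=\alpha_j'p$. With $\psi'=\sum_{j>m}\beta_j\alpha_j'$, the equation
  $g=0$ reads $\psi'p=-i\psi$.

  Complete $(-\psi,\psi')$ to a morphism from the triangle $(p,w,-i[1])$ to
  the triangle $(i,p,w)$. This gives $\chi\colon Q[m+1]\to Y'$ with
  $\chi w=p\psi'$ and $w\chi=(\psi i)[1]$. The induction hypothesis applies to
  the relation
  \[
    \sum_{j>m}(p\beta_j)\alpha_j'-\chi w=0
  \]
  in $\End(Y')$. Since $\alpha_j'p\beta_j=\alpha_j\beta_j$ and
  $w\chi=(\psi i)[1]$, it yields the claim.
\end{proof}

Let $\sum u_i\otimes v_i\in\HC_1(\T/I)$, and lift the $u_i$ and $v_i$ to $\T$.
Then $\sum(u_iv_i-v_iu_i)$ lies in $\bigoplus_YI(Y,Y)$. By Lemma
\ref{lem:tau}, applying $\tau$ gives a well defined homomorphism
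\[
  \lambda\colon\HC_1(\T/I)\longrightarrow\Tr\F .
\]

\subsection{Objects with two homologies}

For $a<b<a+n$, let $\Y_{a,b}$ be the subcategory of those $Y\in\T$ with
$H_jY=0$ for all $j\not\equiv a,b$ modulo $n$. Note that
$\Y_{a,b}=\Y_{b,a+n}$.

\begin{lemma}\label{lem:two}
  The following statements hold.
  \begin{enumerate}
  \item\label{it:source} Let $Y\in\Y_{a,b}$, and let $Y'\in\T$ satisfy
    $H_jY'=0$ for $a<j<b$. Then $\T(Y,Y')\to\Hom(H_aY,H_aY')$ is surjective.
    Its kernel consists of the morphisms which factor through $\F[b]$.
  \item\label{it:equiv} Every object of $\md\F$ is isomorphic to $H_aY$ for
    some $Y\in\Y_{a,b}$, and $H_a$ induces an equivalence
    $\Y_{a,b}/I\to\smd\F$.
  \item\label{it:omega} On $\Y_{a,b}/I$ we have
    $H_b\cong\Omega^{b-a+1}H_a$.
  \item\label{it:target} Let $Y\in\T$ and $Y'\in\Y_{a,a+1}$. Then
    $\T(Y,Y')\to\Hom(H_{a+1}Y,H_{a+1}Y')$ is surjective. Its kernel consists
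    of the morphisms which factor through $\F[a]$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $Y\in\Y_{a,b}$ choose a triangle $Q[a]\xto{i}Y\to Y^1\to Q[a+1]$ in
  which $i$ is a right $\F[a]$-approximation. Then $H_aY^1=0$, we have
  $H_jY^1\cong H_jY$ for $j\not\equiv a,a+1$, and there is an exact sequence
  \[
    0\to H_{a+1}Y\to H_{a+1}Y^1\to Q\to H_aY\to0 .
  \]
  So $Y^1\in\F[b]$ if $b=a+1$, and $Y^1\in\Y_{a+1,b}$ otherwise. Morphisms in
  $\Y_{a,b}$ extend to these triangles, and \eqref{it:omega} follows by
  induction on $b-a$.

  \eqref{it:source} We use induction on $b-a$. If $H_ag=0$, then $g$ factors
  through some $g^1\colon Y^1\to Y'$. Either $Y^1\in\F[b]$, or
  $H_{a+1}g^1=0$ and $g^1$ factors through $\F[b]$ by induction. The converse
  is clear. Now let $\phi\colon H_aY\to H_aY'$. The composite $\phi\,H_ai$ is
  induced by a morphism $g_0\colon Q[a]\to Y'$, and the restriction of $g_0$
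  to $Y^1[-1]$ vanishes under $H_a$. If $b=a+1$, this restriction is zero
  because $Y^1[-1]\in\F[a]$. Otherwise it factors through $\F[b-1]$ by
  induction, and is zero because $H_{b-1}Y'=0$. Thus $g_0=gi$ for some $g$,
  and $H_ag=\phi$.

  \eqref{it:equiv} For $b=a+1$, take the cone of a projective presentation,
  shifted by $a$. If $Y\in\Y_{a,b}$ and $b+1<a+n$, then the cone of a right
  $\F[b]$-approximation of $Y$ lies in $\Y_{a,b+1}$ and has the same $H_a$.
  This proves the first claim. A morphism in $\Y_{a,b}$ lies in $I$ if and
  only if it is a sum of morphisms factoring through $\F[a]$ and $\F[b]$. So
  the second claim follows from \eqref{it:source}.

  \eqref{it:target} Each $Q\in\F$ is injective in $\md\F$. Hence
  $\T(Y,Q[j])\to\Hom(H_jY,Q)$ is a morphism of cohomological functors of $Y$.
  It is bijective on all $\F[i]$. These subcategories generate $\T$, as the
  proof of Lemma \ref{lem:tau} shows, so it is always bijective. Now apply
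  $\T(Y,-)$ to a triangle $Q[a]\to Y'\to Q'[a+1]\to Q[a+1]$ with
  $Q,Q'\in\F$.
\end{proof}

\subsection{The cycle of a nilpotent endomorphism}

Let $f\in\End(P)$ with $f^r=0$, and put $M_i=\ker f^i\subseteq P$ in $\md\F$.
Let $u_i\colon M_{i-1}\to M_i$ be the inclusion, and let
$v_i\colon M_i\to M_{i-1}$ be induced by $f$. The chain
$\xi=\sum_{i=1}^ru_i\otimes v_i$ has boundary $f\in\End(P)$, so it defines
$\xi\in\HC_1(\smd\F)$. By Lemma \ref{lem:two} there is a unique
$\eta_{a,b}\in\HC_1(\Y_{a,b}/I)$ with $H_a\eta_{a,b}=\xi$. We use the same
symbol for its image in $\HC_1(\T/I)$. We put $\eta=\eta_{0,1}$, so that
$\eta_{b,b+1}=\eta[b]$.

\begin{proposition}\label{prop:relation}
  We have $\eta=\eta_{1,n}$ and $\sum_{b=0}^{n-1}(-1)^b\eta[b]=0$ in
  $\HC_1(\T/I)$.
\end{proposition}

\begin{proof}
  Step 1: A relation for pairs of modules. Let $\mathcal S$ be the category of
  pairs $(N'\subseteq N)$ in $\md\F$. To a lattice point $x=(i,j)$ with
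  $0\leq i\leq j\leq r$ we attach the pair $(M_i\subseteq M_j)$. For two such
  points with $y-x\in\{0,1\}^2$, put $e(x,y)=u\otimes v\in C_1(\mathcal S)$.
  Here $u$ is the inclusion, and $v$ is induced by $f$ in the opposite
  direction. By \eqref{eq:relations} we have $e(x,z)=e(x,y)+e(y,z)$ whenever
  all three terms are defined.

  The region $0\leq i\leq j\leq r$ is subdivided into such triangles. Adding
  up their relations gives
  \begin{equation}\label{eq:disc}
    \delta=\delta'+\delta'',
  \end{equation}
  where $\delta$, $\delta'$ and $\delta''$ are the sums of the $e(x,y)$ along
  the sides $i=j$, $i=0$ and $j=r$, respectively. Their boundaries are
  supported on the pairs $(0\subseteq P)$ and $(P\subseteq P)$.

  Apply the functor $(N'\subseteq N)\mapsto N/N'$ with values in $\smd\F$. It
  sends $\delta$ to $0$ and $\delta'$ to $\xi$, so it sends $\delta''$ to
  $-\xi$. On pairs $(N'\subseteq P)$ we have $\Omega(P/N')\cong N'$ naturally,
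  and the functor $(N'\subseteq P)\mapsto N'$ sends $\delta''$ to $\xi$.
  Therefore $\Omega\xi=-\xi$, and Lemma \ref{lem:two}\eqref{it:omega} gives
  \begin{equation}\label{eq:flip}
    \eta_{b,a+n}=(-1)^{b-a+1}\eta_{a,b}.
  \end{equation}
  In particular $\eta=\eta_{1,n}$.

  Step 2: A functor $\Psi\colon\mathcal S\to\T/I$. Fix $a<b$ with $b+1<a+n$.
  For each $N\in\md\F$ choose $Y\in\Y_{a,b}$ and an isomorphism $H_bY\cong N$,
  taking $Y=P[b]$ if $N=P$. For a pair $(N'\subseteq N)$ choose an epimorphism
  $Q\to N'$ with $Q\in\F$, taking $Q=0$ if $N'=0$. It defines a triangle
  \[
    Q[b]\xto{q}Y\xto{s}Z\to Q[b+1],
  \]
  and we put $\Psi(N'\subseteq N)=Z$.

  A morphism $\phi\colon(N'\subseteq N)\to(N_1'\subseteq N_1)$ lifts to
  $y\colon Y\to Y_1$ by Lemma \ref{lem:two}\eqref{it:source}, applied to
  $\Y_{b,a+n}$. The composite $yq$ factors through $q_1$, so there is
  $z\colon Z\to Z_1$ with $zs=s_1y$. Suppose that $\phi=0$. Then
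  $y=\beta\alpha$ factors through $\F[a]$. As $\alpha q=0$, we can write
  $\alpha=\alpha's$. Now $z-s_1\beta\alpha'$ vanishes on $Y$, hence factors
  through $Q[b+1]$, and so $z\in I$. This shows that $\Psi(\phi)=z$ defines an
  additive functor.

  Step 3: The three sides. On pairs $(0\subseteq N)$ we have $Z=Y$. Hence
  $\Psi\delta'=\eta_{b,a+n}=\varepsilon\eta_{a,b}$, where
  $\varepsilon=(-1)^{b-a+1}$. On pairs $(N\subseteq N)$ we have
  $Z\in\Y_{a,b+1}$, and $H_aZ\cong H_aY$ naturally. Hence
  $\Psi\delta=\varepsilon\eta_{a,b+1}$. On pairs $(N'\subseteq P)$ we have
  $Z\in\Y_{b,b+1}$, and $H_bZ\cong P/N'$ naturally. Hence
  $\Psi\delta''=-\eta_{b,b+1}$. Thus \eqref{eq:disc} becomes
  \[
    \eta_{a,b+1}=\eta_{a,b}+(-1)^{b-a}\eta_{b,b+1}.
  \]
  It follows that $\eta_{0,n-1}=\sum_{b=0}^{n-2}(-1)^b\eta[b]$. On the other
  hand, $\eta_{0,n-1}=(-1)^n\eta[n-1]$ by \eqref{eq:flip}.
\end{proof}

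We can now prove the main result of this section.

\begin{proof}[Proof of Theorem \ref{thm:trace}]
  Choose $Y_i\in\Y_{0,1}$ with $H_1Y_i=M_i$, where $Y_0=0$ and $Y_r=P[1]$.
  Lift $u_i$ and $v_i$ to $\tilde u_i$ and $\tilde v_i$ in $\T$. Since
  $\eta=\eta_{1,n}$, we have $\eta=\sum\tilde u_i\otimes\tilde v_i$, and
  \[
    \sum_{i=1}^r(\tilde u_i\tilde v_i-\tilde v_i\tilde u_i)
    =f[1]+\sum_{i=1}^{r-1}g_i,\qquad
    g_i=\tilde u_i\tilde v_i-\tilde v_{i+1}\tilde u_{i+1}.
  \]
  As $H_1g_i=0$, each $g_i$ factors through $\F$. Put $c=\sum\tau(g_i)$. The
  definition of $\tau$ gives
  \begin{equation}\label{eq:shifts}
    \lambda(\eta[b])=(-1)^b(c-\tr f)=(-1)^b\lambda(\eta)
    \qquad(0\leq b\leq n-2).
  \end{equation}
  Since $P[n]=\Sigma P$ lies in $\F$, it also gives
  $\lambda(\eta[n-1])=(-1)^{n-1}c+\tr(\Sigma f)$. Applying $\lambda$ to
  Proposition \ref{prop:relation} we obtain
  \begin{equation}\label{eq:main}
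    (-1)^n\tr(\Sigma f)-\tr f=n\lambda(\eta).\qedhere
  \end{equation}
\end{proof}

\subsection{A refinement for $k[x]/(x^3)$}

Theorem \ref{thm:trace} says nothing when $n$ is invertible. In one case the
octahedral axiom allows us to remove the error term.

\begin{proposition}\label{prop:cube}
  Suppose that $\F=\add X$ and $\End(X)=R=k[x]/(x^3)$, where $k$ is a field of
  characteristic different from $2$. Then $\tr(\Sigma x)=(-1)^nx$ in
  $\Tr\F=R$.
\end{proposition}

\begin{proof}
  We write $\equiv$ for equality modulo $I$, and use parts \eqref{it:source}
  and \eqref{it:target} of Lemma \ref{lem:two} freely. Let $A$ be a cone of
  $x$, and let $X\xto{x^2}X\xto{i_0}Y\xto{p_0}X[1]$ be a triangle. The squares
  $(1,x)$ and $(x,1)$ induce $u\colon A\to Y$ and $v\colon Y\to A$, and the
  cycle attached to $f=x$ is $\eta=u\otimes v$. For $j=0,1$ we have
  $H_jA\cong k$ and $H_jY\cong R/(x^2)$. Moreover $H_ju$ is injective, $H_jv$
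  is surjective, and $H_j(uv)=x$.

  Step 1: A second cycle. Choose $\psi\colon Y\to X$ and
  $\psi'\colon X[1]\to Y$ with $\psi i_0=x$ and $p_0\psi'=x[1]$. Put
  $g=i_0\psi-\psi'p_0\in I$. Then $H_0g=x$ and $H_1g=-x$. We have
  $g^2=(i_0\psi)^2+(\psi'p_0)^2$, so $\tau(g^2)=x^2-x^2=0$. Since
  $H_1(g^2)=0$, the morphism $g^2$ factors through $\F$, say $g^2=i_0\psi''$.
  Then $\psi''i_0=\tau(g^2)=0$, so $\psi''$ factors through $X[1]$ and
  vanishes. Thus $g^2=0$.

  Let $Y\xto{g}Y\xto{i}C\xto{p}Y[1]$ be a triangle. The octahedral axiom for
  $gg=0$ gives a triangle $C\to Y\oplus Y[1]\to C\to C[1]$. Its components
  include $g'\colon C\to Y$ and $g''\colon Y[1]\to C$ with
  \[
    g'i=g,\qquad pg''=g[1],\qquad ig'+g''p=0 .
  \]
  So $\kappa=g'\otimes i+p\otimes g''$ lies in $\HC_1(\T/I)$, and
  $\lambda(\kappa)=\tau(g)+\tau(g[1])$.

  Step 2: We claim that $\kappa=\eta-\eta[1]$. Choose $\iota\colon A\to C$
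  with $H_0(\iota v)=H_0i$, and $\pi\colon C\to A[1]$ with
  $H_2(u[1]\pi)=H_2p$. Then $i\equiv\iota v$ and $p\equiv u[1]\pi$. Comparing
  $H_0$ and $H_2$, respectively, gives $g'\iota\equiv u$ and
  $\pi g''\equiv-v[1]$. Now \eqref{eq:relations} yields
  \begin{equation}\label{eq:kappa}
    \kappa=\eta-\eta[1]+vg'\otimes\iota+\pi\otimes g''u[1].
  \end{equation}

  There is an exact sequence $0\to H_1A\xto{j}H_1C\xto{q}H_0A\to0$ with
  $H_1i=j\,H_1v$ and $H_1p=(H_0u)\,q$. No non-zero morphism $k\to R/(x^2)$ or
  $R/(x^2)\to k$ factors through a projective module. The relations above
  therefore give
  \begin{align*}
    (H_1g')\,j&=-H_1u, & H_1g'\,H_1\iota&=H_1u,\\
    q\,H_1g''&=H_0v, & H_1\pi\,H_1g''&=-H_0v .
  \end{align*}
  If $H_1C$ were semisimple, then $i\equiv\iota v$ would give $H_1\iota=j$ and
  hence $2H_1u=0$, which is false. So $H_1C\cong R/(x^2)$. Then $H_1g'$ and
  $H_1g''$ are bijective, $H_1\iota=-j$ and $H_1\pi=-q$.

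  Applying $H_1$ to $ig'+g''p=0$ gives $j\,H_1(vg')+H_1(g''u[1])\,q=0$. Hence
  $H_1(vg')=\theta q$ and $H_1(g''u[1])=-j\theta$ for some
  $\theta\colon H_0A\to H_1A$. Choose $\zeta\colon A[1]\to A$ with
  $H_1\zeta=\theta$. Then $vg'\equiv-\zeta\pi$ and $g''u[1]\equiv\iota\zeta$.
  By \eqref{eq:relations}, the last two terms of \eqref{eq:kappa} add up to
  $-\zeta\otimes\pi\iota$. Finally $\pi\iota\equiv0$: for $n\geq3$ because
  $H_0(A[1])=0$, and for $n=2$ because $H_1(\pi\iota)=0$. This proves the
  claim.

  Step 3: Let $n\geq3$. Then $\tau(g[1])=-\tau(g)$, so \eqref{eq:shifts} gives
  $0=\lambda(\kappa)=2\lambda(\eta)$, and we conclude by \eqref{eq:main}. Let
  $n=2$. Then $\kappa=0$ by Proposition \ref{prop:relation}, while
  $\tau(g)=2x$ and $\tau(g[1])=-x-\tr(\Sigma x)$.
\end{proof}

\section{Modifications along the socle}\label{sec:socle}

In this section $n\geq1$. We transfer $(n+2)$-angulations between categories
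of projective modules which differ only in the socle. We then give a source of
such pairs.

\subsection{The transfer theorem}

Let $\Lambda$ and $\Lambda'$ be basic Artin algebras with chosen idempotents
as in Section \ref{sec:prelim}. Let $\Sigma$ and $\Sigma'$ be linear
automorphisms of $\Lambda$ and $\Lambda'$ which permute these idempotents.

\begin{definition}
  We call $(\Lambda',\Sigma')$ a \emph{socle modification} of
  $(\Lambda,\Sigma)$ if the following conditions hold.
  \begin{itemize}
  \item[(M1)] The two algebras have the same radical $J$, as a ring without
    unit. For $\soc=\{s\in J\mid sJ=Js=0\}$ there is an identification
    $\Lambda/\soc=\Lambda'/\soc$. It is compatible with the idempotents, with
    the maps from $J$, and with the left and right actions on $J$.
  \item[(M2)] The automorphisms $\Sigma$ and $\Sigma'$ agree modulo $\soc$.
    There is an element $z\in J$, central in $\Lambda$, with $zJ^2=0$ and
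    $\Sigma'w=(1+z)\Sigma w$ for all $w\in J$.
  \item[(M3)] Let $w\colon A\oplus B\to A'\oplus B'$ be a radical morphism in
    $\proj\Lambda$ whose component $B\to A'$ has entries in $J^2$. Let $\pi$
    be the idempotent of $A'\oplus B'$ with image $A'$ and kernel $B'$. Then
    $z\pi w+s=whw$ for some morphism $h$ and some $s\colon A\to B'$ with
    entries in $\soc$.
  \end{itemize}
\end{definition}

Note that (M3) is automatic if $z=0$.

\begin{theorem}\label{thm:modification}
  Let $(\Lambda',\Sigma')$ be a socle modification of $(\Lambda,\Sigma)$. If
  $(\proj\Lambda,\Sigma)$ has an $(n+2)$-angulation, then so does
  $(\proj\Lambda',\Sigma')$.
\end{theorem}

\begin{proof}
  Put $\F=\proj\Lambda$ and $\F'=\proj\Lambda'$. Radical $\Sigma$-sequences in
  $\F$ and radical $\Sigma'$-sequences in $\F'$ are the same data. Two of them
  are isomorphic in $\F$ if and only if they are isomorphic in $\F'$, because
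  $\soc$ is nilpotent and annihilates $J$. Let $\R$ be the class of radical
  angles in $\F$. Let $\Theta'$ consist of the $\Sigma'$-sequences isomorphic
  to the direct sum of a member of $\R$ and a contractible sequence. These are
  complexes, by (M2).

  We shall use the following observation.
  \begin{itemize}
  \item[($*$)] If a morphism $w$ of a sequence in $\R$ is replaced by $w+whw$,
    then the new sequence is isomorphic to the old one.
  \end{itemize}
  Indeed, $1+hw$ is an automorphism of the source of $w$ which fixes the
  preceding morphism. By (M3) with $B=B'=0$, the observation applies to the
  replacement of $w$ by $(1+z)^{\pm1}w=w\pm zw$.

  (F1) Closure under summands follows from the uniqueness of the radical
  summand. A radical morphism $\rho$ is the first morphism of an angle in
  $\F$. So $\rho$ is isomorphic to the direct sum of the first morphism of a
  member of $\R$ and a zero morphism. Hence $\rho$, and with it every
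  $1_E\oplus\rho$, is the first morphism of a member of $\Theta'$.

  (F2) The left $\Sigma'$-rotation of a member of $\R$ is its left
  $\Sigma$-rotation with the last morphism multiplied by $1+z$. Its right
  $\Sigma'$-rotation is obtained by multiplying the last morphism by
  $(1+z)^{-1}$ and then rotating with $\Sigma$. Both lie in $\R$ by ($*$).

  The members of $\R$ are exact in $\F'$. Indeed, let $\alpha^1\gamma=0$ in
  $\F'$. A morphism of $\F$ which agrees with $\gamma$ modulo $\soc$ is
  annihilated by $\alpha^1$, so it factors through $\alpha^0$. Hence $\gamma$
  is radical. It therefore factors through $\alpha^0$ in $\F$, and so in
  $\F'$. The other variance is dual, and the other positions follow by
  rotation.

  (F3) and (F4) Consider a commutative square $(\phi^0,\phi^1)$ between two
  members of $\Theta'$. Its components with contractible source or target
  extend to morphisms of sequences, by exactness, and these extensions are
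  null-homotopic. Homotopic morphisms have isomorphic cones. So we may assume
  that the two sequences $(X,\alpha)$ and $(Y,\beta)$ lie in $\R$.

  After replacing them by isomorphic sequences we may assume, for $i=0,1$,
  that
  \begin{equation}\label{eq:normal}
    \phi^i=1\oplus\rho^i\colon E^i\oplus\bar X^i\to E^i\oplus\bar Y^i
    \qquad\text{with $\rho^i$ radical.}
  \end{equation}
  Such matrices are morphisms in both $\F$ and $\F'$, and they act in the same
  way on radical morphisms. Extend the square in $\F$ to a morphism $\phi$
  whose cone is an angle. After further isomorphisms in the positions
  $i\geq2$, we may assume that \eqref{eq:normal} holds for all $i$.

  Eliminating the identities $1_{E^i}$ from the cone leaves a member of $\R$.
  Its terms are $\bar X^{i+1}\oplus\bar Y^i$, and its morphisms are
  \begin{equation}\label{eq:reduced}
    \gamma^i=\begin{bmatrix}
      -\alpha^{i+1}_{\bar X\bar X}&\alpha^{i+1}_{\bar XE}\,\beta^i_{E\bar Y}\\
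      \rho^{i+1}&\beta^i_{\bar Y\bar Y}
    \end{bmatrix}.
  \end{equation}
  Here the subscripts give the target and the source of a component, and
  $\rho^{n+2}=\Sigma\rho^0$. The upper right entry lies in $J^2$.

  Let $s\colon\bar X^{n+1}\to\bar Y^{n+1}$ have entries in $\soc$, and replace
  $\rho^{n+1}$ by $\rho^{n+1}+s$. The result is a morphism of
  $\Sigma'$-sequences in $\F'$ which extends $(\phi^0,\phi^1)$. The radical
  summand of its cone is again given by \eqref{eq:reduced}, with $\Sigma'$ in
  place of $\Sigma$. By (M2) it is
  \[
    \bigl(\gamma^0,\dots,\gamma^{n-1},\ \gamma^n+s,\
    \gamma^{n+1}(1+z\pi)\bigr),
  \]
  where $\pi$ projects $\Sigma\bar X^0\oplus\bar Y^{n+1}$ onto its first
  summand. The automorphism $1+z\pi$ in position $n+1$ identifies this
  sequence with
  \[
    \bigl(\gamma^0,\dots,\gamma^{n-1},\ \gamma^n+z\pi\gamma^n+s,\
    \gamma^{n+1}\bigr).
  \]
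  By (M3) we can choose $s$ so that $z\pi\gamma^n+s=\gamma^nh\gamma^n$. The
  sequence then lies in $\R$ by ($*$), and the cone lies in $\Theta'$.
\end{proof}

\subsection{Twisting at a loop}\label{sec:loop}

Let $k$ be a field, and let $\Lambda=\Lambda_0\oplus\cdots\oplus\Lambda_\ell$
be a finite dimensional graded $k$-algebra with $\ell\geq2$. We assume that
$\Lambda_0=\prod ke_i$ and that $\Lambda$ is generated by $\Lambda_0$ and
$\Lambda_1$. We also assume that $\Lambda$ has a symmetrizing form $t$ which
vanishes in degrees less than $\ell$. Then $\soc=\Lambda_\ell=J^\perp$. Summing
$t$ over the diagonal entries gives a linear form on $\Tr(\proj\Lambda)$, also
written $t$. The pairing $(F,G)\mapsto t(FG)$ on morphisms is perfect.

Fix a basis of arrows of $\Lambda_1$, and suppose that it contains a loop
$\alpha$. For a matrix $F$ over $\Lambda$, let $F_\alpha$ be the scalar matrix
of coefficients of $\alpha$. The linear form $a\mapsto a_\alpha$ on $\Lambda$
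vanishes on commutators. So there is a central element $z\in\Lambda_{\ell-1}$
with $t(za)=a_\alpha$ for all $a$. We have $zJ^2=0$, and hence
\[
  \sigma(a)=a+za_1
\]
is an algebra automorphism, where $a_1$ is the component of $a$ of degree one.
Note that
\begin{equation}\label{eq:moves}
  t(\sigma\alpha)=t(\alpha)+1 .
\end{equation}

\begin{proposition}\label{prop:loop}
  Suppose that the following condition holds.
  \begin{itemize}
  \item[(N)] If $F$ is a radical endomorphism in $\proj\Lambda$ with $F^2=0$,
    then $F_\alpha$ is nilpotent.
  \end{itemize}
  Then $(\Lambda,\sigma\Sigma)$ is a socle modification of $(\Lambda,\Sigma)$
  for every $\Sigma$.
\end{proposition}

\begin{proof}
  Conditions (M1) and (M2) are clear. Let $w$ and $\pi$ be as in (M3), and let
  $g\colon A'\oplus B'\to A\oplus B$. The morphism $g$ is orthogonal to all
  $whw$ if and only if $wgw=0$. It is orthogonal to all $s\colon A\to B'$ with
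  entries in $\soc$ if and only if its component $B'\to A$ is radical. By
  duality, it suffices to prove $t(z\pi wg)=0$ for those $g$ which have both
  properties.

  For such a $g$, the endomorphism $F=wg$ is radical and $F^2=0$. Its
  component $B'\to A'$ has entries in $J^2$. So $F_\alpha$ is block
  triangular, and it is nilpotent by (N). The scalar $t(z\pi F)$ is the trace
  of one of its diagonal blocks, and hence is zero.
\end{proof}

\section{Examples}\label{sec:examples}

We now prove the existence and non-uniqueness results stated in the
Introduction. The untwisted angulations come from the following known theorem.
Its first part is due to Green, Snashall and Solberg \cite{GSS}, in the form
given in \cite[Cor.~2.2]{Han}. Its second part is \cite[Thm.~1.3]{Lin}, which
extends a theorem of Amiot \cite{Ami}.

\begin{theorem}\label{thm:lin}
  Let $\Lambda$ be a connected, non-semisimple, finite dimensional $k$-algebra
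  such that $\Lambda/J$ is separable.
  \begin{enumerate}
  \item If $\Omega^{n+2}(\Lambda/J)\cong\Lambda/J$, then the $(n+2)$-nd syzygy
    of the bimodule $\Lambda$ is isomorphic to ${}_1\Lambda_\varphi$ for some
    automorphism $\varphi$.
  \item If this syzygy is isomorphic to ${}_1\Lambda_\varphi$, then
    $\proj\Lambda$ has an $(n+2)$-angulation with suspension
    $-\otimes_\Lambda{}_1\Lambda_{\varphi^{-1}}$.
  \end{enumerate}
\end{theorem}

\subsection{Truncated polynomial rings}

\begin{theorem}\label{thm:even}
  Let $n\geq2$ be even, let $k$ be any field, and let $R=k[x]/(x^3)$. Then
  $\proj R$ has an $(n+2)$-angulation with suspension
  $\sigma\colon x\mapsto x+x^2$, and no such angulation has a realization.
\end{theorem}

\begin{proof}
  The bimodule $R$ is isomorphic to its second syzygy. So $(\proj R,1)$ has an
  $(n+2)$-angulation by Theorem \ref{thm:lin}. In Section \ref{sec:loop}, let
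  $t$ be the coefficient of $x^2$ and let $\alpha=x$. Then $z=x$ and
  $\sigma(x)=x+x^2$. Condition (N) holds, since $F^2=0$ implies $F_\alpha^2=0$
  for radical $F$. Proposition \ref{prop:loop} and Theorem
  \ref{thm:modification} give the required angulation.

  In a realization we would have $\sigma(x)=x$ in $\Tr(\proj R)=R$. This
  follows from Theorem \ref{thm:trace} in characteristic $2$, and from
  Proposition \ref{prop:cube} otherwise. But $\sigma(x)-x=x^2\neq0$.
\end{proof}

\subsection{Orbit algebras of type $A$}

Let $n\geq2$ and $N=n+1$. The category $\U$ below is the standard
combinatorial model of higher Auslander--Reiten theory in type $A$, cf.\
\cite{OT}. We verify directly the properties that we need.

Let $\X$ be the set of strictly increasing sequences $x\colon\ZZ\to\ZZ$ with
$x_{i+N}=x_i+2N+1$. Write $x\rightsquigarrow y$ if $x_i\leq y_i<x_{i+1}$ for
all $i$. Let $\U$ be the quotient of the $k$-linear incidence category of the
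poset $(\X,\leq)$ by the ideal spanned by the pairs $x\leq y$ with
$x\not\rightsquigarrow y$. So $\U(x,y)$ is $k$ if $x\rightsquigarrow y$, and
is zero otherwise. Put
\[
  |x|=x_1+\cdots+x_N,\qquad (gx)_i=x_{i+1}-2,\qquad (\nu x)_i=x_{i+1}-1 .
\]
Then $g$ is an automorphism of $\U$, and we have $|gx|=|x|+1$ and
$\nu=g^{N+1}$. Thus $g$ acts freely, with finitely many orbits.

Let $\Lambda$ be the algebra of the orbit category $\U/g$. It has a basis
indexed by the orbits of the pairs $x\rightsquigarrow y$, and is graded by
$|y|-|x|$. For $i\in\ZZ/N$, let $\epsilon_i$ be the indicator function of the
residue class $i$. Then $\Lambda$ is generated by its idempotents and the
arrows $x\to x+\epsilon_i$.

We have $x\rightsquigarrow y$ if and only if $y\rightsquigarrow\nu x$. The
basis elements of top degree $N+1$ are the pairs $x\rightsquigarrow\nu x$.
Hence the sum of their coefficients is a symmetrizing form. Finally, let
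$\omega\in\X$ be given by $(\omega_1,\dots,\omega_N)=(2,4,\dots,2N)$. Then
$g\omega=\omega+\epsilon_N$, so the arrow $\omega\to\omega+\epsilon_N$ is a
loop $\alpha$ of $\Lambda$. We are therefore in the setting of Section
\ref{sec:loop}.

\begin{lemma}\label{lem:typeA}
  The functor $\Omega^{n+2}$ permutes the simple $\Lambda$-modules, and the
  loop $\alpha$ satisfies \textup{(N)}.
\end{lemma}

\begin{proof}
  Let $x\in\X$. For $S\subseteq\ZZ/N$ put $x^S=x+\sum_{i\in S}\epsilon_i$. Let
  $K$ be the Koszul complex with terms
  \[
    K^j=\bigoplus_{|S|=j}\U(-,x^S)\qquad(0\leq j\leq N),
  \]
  where summands with $x^S\notin\X$ are omitted. Its differentials are sums of
  arrows with the usual signs.

  Its value at $y\in\X$ is a tensor product of $N$ complexes. The $i$-th factor
  has one basis vector for each of $x_i$ and $x_i+1$ that lies in
  $[y_i,y_{i+1})$, and it is acyclic if there are two. So $K(y)$ is acyclic
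  unless, for each $i$, either $x_i+1=y_i$ or $x_i+1=y_{i+1}$. If the second
  alternative holds for $i$, then it holds for $i+1$, and hence for all
  indices.

  The homology of $K$ therefore consists of the simple functor at $x^{\ZZ/N}$
  in degree $N$ and the simple functor at $\nu^{-1}x$ in degree $0$. The
  complex $K$ is radical and has $n+2$ terms. Passing to $\U/g$ proves the
  first claim.

  Let $F$ be radical with $F^2=0$. Let $F_i(y)$ be its matrix of coefficients
  at the arrow $y\to y+\epsilon_i$. The part of $F^2$ of degree two gives
  \[
    F_j(y+\epsilon_i)F_i(y)=-F_i(y+\epsilon_j)F_j(y)\quad(i\neq j),\qquad
    F_i(y+\epsilon_i)F_i(y)=0,
  \]
  whenever all the arrows involved exist. The matrix $F_\alpha^{N+1}$ is the
  product along the path $\omega\to g\omega\to\cdots\to g^{N+1}\omega$, whose
  steps are $\epsilon_N,\epsilon_{N-1},\dots,\epsilon_1,\epsilon_N$. We have
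  $\omega_{N+1}-\omega_N=3$, and the other gaps of $\omega$ equal $2$. So all
  the sequences
  \[
    \omega+m\epsilon_N+\epsilon_{N-1}+\cdots+\epsilon_j
    \qquad(m\in\{1,2\},\ 1\leq j\leq N)
  \]
  lie in $\X$. We may thus move the last step to the second place, changing
  only the sign. The product then contains the factor
  $F_N(\omega+\epsilon_N)F_N(\omega)=0$.
\end{proof}

Let $\Lambda_{(n)}$ be the block of $\Lambda$ which contains $\alpha$. It
inherits all of the above properties.

\begin{theorem}\label{thm:all}
  Let $n\geq2$, and suppose that the characteristic of $k$ divides $n$. There
  is an automorphism $\Sigma$ such that $\proj\Lambda_{(n)}$ has
  $(n+2)$-angulations with suspensions $\Sigma$ and $\sigma\Sigma$. At least
  one of them has no realization.
\end{theorem}

\begin{proof}
  The first angulation exists by Lemma \ref{lem:typeA} and Theorem
  \ref{thm:lin}. The second exists by Proposition \ref{prop:loop} and Theorem
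  \ref{thm:modification}. Suppose that both have realizations. Apply Theorem
  \ref{thm:trace} in each of them to the nilpotent endomorphism
  $f=\Sigma^{-1}\alpha$. Since $n=0$ in $k$, we obtain
  \[
    \tr\alpha=(-1)^n\tr f=\tr(\sigma\alpha).
  \]
  This contradicts \eqref{eq:moves}.
\end{proof}

\begin{remark}
  If $k$ is perfect, then the first structure has a realization by the derived
  Auslander--Iyama correspondence \cite{JM}. So it is the twisted one which
  has none. By \cite[Thm.~B]{Kva2}, the non-realizable categories of Theorems
  \ref{thm:even} and \ref{thm:all} are not algebraic.
\end{remark}

\subsection{Many ambient categories}

Let $R$ be $\ZZ/4$ or $\FF_2[x]/(x^2)$, and let $p$ be the non-zero element of
its radical. The ring $R$ has no non-trivial automorphisms, so every
suspension on $\proj R$ is isomorphic to the identity. By exactness, the first
morphism of a radical angle is isomorphic to a direct sum of copies of
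$p\colon R\to R$, and the only radical angle on $p$ is $(p,\dots,p)$. A radical
angle is determined up to isomorphism by its first morphism, by (F3). Hence
$\proj R$ has at most one $(n+2)$-angulation. It is the one constructed in
\cite{BJT}.

\begin{theorem}\label{thm:unique}
  Let $n\geq2$. The $(n+2)$-angulated category $\proj R$ has realizations in
  $2^{\lfloor n/2\rfloor}$ triangulated categories which are pairwise
  inequivalent as additive categories.
\end{theorem}

\begin{proof}
  Let $\mathcal D$ be the bounded derived category of a quiver of type
  $A_{n+1}$ over $\FF_2$, with Serre functor $\nu$. Its indecomposable objects
  are indexed by the pairs of integers $(a,b)$ with $0<b-a<n+2$. The space of
  morphisms $(a,b)\to(a',b')$ is one-dimensional if
  $a\leq a'<b\leq b'<a+n+2$, and is zero otherwise. Moreover,
  \[
    (a,b)[1]=(b,a+n+2),\qquad\nu(a,b)=(b-1,a+n+1).
  \]
  The orbit category $\T=\mathcal D/\nu$ is triangulated by Keller's theorem
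  \cite{Kel}, and $\T(Y,Y')$ is dual to $\T(Y',Y)$.

  Let $X=(0,1)$. In $\T$ we have $X[j]\cong(j,j+1)$, and the $\nu$-orbit of
  this object consists of the pairs $(c,c+1)$ and $(c,c+n+1)$ with
  $c\equiv j$ modulo $n$. So $X[n]\cong X$, and $\T(X[j],(a,b))\neq0$ if and
  only if $a\equiv j$ or $b-1\equiv j$ modulo $n$. It follows that $\add X$ is
  $n\ZZ$-cluster-tilting in $\T$, with $\End(X)=\FF_2[x]/(x^2)$.

  Define the \emph{type} of $Y=(a,b)$ as $i=\min\{b-a,\,n+2-b+a\}$. It is
  invariant under $\nu$ and $[1]$, it takes the values
  $1,\dots,\lfloor n/2\rfloor+1$, and $X$ has type $1$. The functor $\T(Y,-)$
  has length $i(n+2-i)$, and this number determines $i$.

  Write $\T=\proj\Gamma$ with $\Gamma=\bigoplus_Y\FF_2e_Y\oplus J$, where $Y$
  runs through the indecomposable objects. The shift is induced by an
  automorphism of $\Gamma$ which permutes the $e_Y$. By duality, $e_Y\soc e_Y$
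  has a unique non-zero element $\zeta_Y$, namely the morphism $Y\to\nu Y$.

  Let $T$ be a set of types, and let $\zeta$ be the sum of the $\zeta_Y$ over
  all $Y$ with type in $T$. Define
  \[
    \Gamma_T=\Bigl(\bigoplus_Y(\ZZ/4)e_Y\oplus J\Bigr)\Big/
    \bigl(2e_Y-\zeta e_Y\bigr)_Y ,
  \]
  where $\ZZ/4$ acts on $J$ through $\FF_2$. The elements $2e_Y-\zeta e_Y$
  annihilate $J$, and they span an ideal which meets $J$ trivially. So
  $\Gamma_T$ has radical $J$, and $\Gamma_T/\soc=\Gamma/\soc$. The shift fixes
  $\zeta$ and hence acts on $\Gamma_T$. This is a socle modification with
  $z=0$. By Theorem \ref{thm:modification} for $3$-angulations, the category
  $\T_T=\proj\Gamma_T$ is triangulated.

  The shifts of $\T_T$ and $\T$ agree on objects, and corresponding groups of
  morphisms have the same finite order. So $\add X$ is $n\ZZ$-cluster-tilting
  in $\T_T$. The endomorphism ring of $X$ is $\ZZ/4$ if $1\in T$, and is
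  $\FF_2[x]/(x^2)$ otherwise. By the uniqueness of the angulation, each $R$ is
  realized in $\T_T$ for $2^{\lfloor n/2\rfloor}$ choices of $T$.

  Finally, $i\in T$ if and only if $\T_T$ has an indecomposable object $Y$
  such that $\T_T(Y,-)$ has length $i(n+2-i)$ and $2\cdot1_Y\neq0$. So the
  additive category $\T_T$ determines $T$.
\end{proof}

\begin{remark}
  For odd $n$, the $(n+2)$-angulated category $\proj\ZZ/4$ is not algebraic
  \cite{BJT}. Thus algebraicity, although it cannot be omitted from Kvamme's
  theorem, is not necessary for the existence of a realization.
\end{remark}

\end{document}
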